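\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{nb}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title[Non-universal gelation]{Non-universal gelation in Smoluchowski's coagulation equation}
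\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the scaling hypothesis for Smoluchowski's coagulation equation at the gelation time, for every homogeneity $\gamma\in(1,2]$. Each classical gelling kernel, including $xy$, can be modified smoothly on a compact range of size ratios so that the critical exponent of the size distribution is no longer determined by the kernel. For one and the same positive homogeneous kernel, open sets of initial data realise, up to a prescribed error, every exponent in the admissible range $[2,1+\gamma]$. Other smooth, compactly supported data have no critical exponent at all. These properties persist under perturbations of the kernel.
\end{abstract}

\maketitle

\section{Introduction}

The size distribution $n(t,\mathrm dx)$ of a population of clusters which merge in pairs at rate $K(x,y)$ obeys Smoluchowski's equation. In weak form it reads
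\begin{equation}\label{eq:smol}
\frac{\mathrm d}{\mathrm dt}\int\phi\dd n
=\frac12\iint K(x,y)\,\Delta\phi(x,y)\,n(\mathrm dx)\,n(\mathrm dy),
\end{equation}
where $\Delta\phi(x,y)=\phi(x+y)-\phi(x)-\phi(y)$. We write $M_r=\int x^r\dd n$. When $K$ is homogeneous of degree $\gamma>1$, the mass $M_1$ is conserved only up to a finite \emph{gelation time} $T_*$ \cite{EMP,Fou}. The classical examples are
\begin{equation}\label{eq:classical}
K(x,y)=\tfrac12\left(x^\mu y^{\gamma-\mu}+x^{\gamma-\mu}y^\mu\right),
\qquad 1<\gamma\le2,\quad \gamma-1\le\mu\le1 .
\end{equation}
Gelation is expected to be a critical phenomenon, with a limit profile and critical exponents which depend on the kernel but not on the rapidly decaying initial datum. In this paper we show that this fails for an open set of strictly positive kernels of each degree $\gamma\in(1,2]$.

We first recall the conjecture. In the weak form used by Menon and Pego \cite{MeP}, the \emph{scaling hypothesis} asserts that there are a function $s(t)>0$ and a probability measure $\widehat\pi$ on $(0,\infty)$ such that
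\begin{equation}\label{eq:SH}
\int\phi\Big(\frac{x}{s(t)}\Big)\,\pi_t(\mathrm dx)\longrightarrow\int\phi\dd\widehat\pi
\quad\text{as }t\uparrow T_*,
\qquad \pi_t:=\frac{x^\gamma n(t)}{M_\gamma(t)},
\end{equation}
for all bounded continuous $\phi$. Scaling theory \cite{vDE,Ley} also predicts a power law $n(T_*,x)\approx x^{-\tau}$. To express this in a weak sense, note that the mass above a given size is nondecreasing before gelation, and set
\begin{gather*}
\cT(x)=\lim_{t\uparrow T_*}\int_{[x,\infty)}y\,n(t,\mathrm dy),\\
\underline\tau=2+\liminf_{x\to\infty}\frac{-\log\cT(x)}{\log x},
\qquad
\overline\tau=2+\limsup_{x\to\infty}\frac{-\log\cT(x)}{\log x}.
\end{gather*}
The prediction is that $\underline\tau=\overline\tau=\tau$, with $\tau$ depending only on $K$.

For $K=xy$ this picture is correct, with $\tau=5/2$. Convergence was proved in \cite{MeP}, and Ca\~nizo, Lods and Throm \cite{CLT} showed that the rescaled flow is a contraction in a Laplace norm, as it is for the other two solvable kernels. In the non-gelling case, convergence extends to small bounded perturbations of the constant kernel \cite{CaT}. For other gelling kernels the value $\tau=(3+\gamma)/2$ was proposed in \cite{HEZ,vDE}. Computations \cite{Lee} and perturbative studies \cite{BrF,EgF} indicate instead that $\tau$ is anomalous and solves a nonlinear eigenvalue problem. For the singular diagonal kernel with large $\gamma$, a solution of this problem was constructed in \cite{BNV1}.

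Oscillations and concentration in peaks are known in other regimes. They occur for the diagonal kernel with $\gamma<1$ \cite{LNV}, in formal and numerical studies at $\gamma=1$ \cite{HNV}, and for a coagulation-fragmentation model \cite{BNV2}. We know of no earlier example of a positive homogeneous kernel for which the gelation exponent fails to exist or depends on a compactly supported datum.

We work with the following classes. Let
\[
H(x,y)=(x\wedge y)^{\gamma-1}(x\vee y).
\]
We denote by $\mathbb K_\gamma$ the set of continuous symmetric kernels, homogeneous of degree $\gamma$, such that $0<K\le CH$ for some $C$. It carries the distance $\sup|K-\widetilde K|/H$ and contains the kernels \eqref{eq:classical}. A kernel is \emph{local} if it vanishes when $x/y$ lies outside a compact subset of $(0,\infty)$. We denote by $\mathbb Y$ the set of nonnegative measures on $[\frac12,\infty)$ with $M_2<\infty$, with the distance $\int x^2\dd|n-\widetilde n|$. The following facts are standard.

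\begin{prop}\label{prop:wp}
For $K\in\mathbb K_\gamma$ and $n(0)\in\mathbb Y$ there is a unique maximal solution with locally bounded $M_2$. It conserves mass, every weak solution coincides with it on its interval of existence, and it continues as long as $M_\gamma$ stays bounded. While $M_2$ stays bounded, it depends continuously on $t$ and $n(0)$ in the norm $\int x\dd|\cdot|$.
\end{prop}

Indeed, $K(x,y)\le\varphi(x)\varphi(y)$ with $\varphi=C(1+x)$. By \cite[Theorem 2.1]{Nor} there is a unique maximal solution with $\int\varphi^2\dd n$ locally integrable in time. It is conservative, agrees with every weak solution, and lives at least for the time $(\int\varphi^2\dd n(0))^{-1}$. The rest follows from the usual estimates $\dot M_2\le CM_\gamma M_2$ and
$\frac{\mathrm d}{\mathrm dt}\int x\dd|n-\widetilde n|\le C(M_2+\widetilde M_2)\int x\dd|n-\widetilde n|$.
Below, we say that the solution \emph{gels at} $T_*$ if its maximal interval is $[0,T_*)$ and no weak continuation conserves mass on $[0,T']$ for any $T'>T_*$.

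\begin{nb}
A critical exponent can only lie in $[2,1+\gamma]$. The lower bound holds because the mass is finite. If $\underline\tau>1+\gamma$, then $M_\gamma$ is bounded on $[0,T_*)$, and the solution continues past $T_*$ without loss of mass.
\end{nb}

Our first result shows that a single kernel can produce this whole range, up to an arbitrarily small error.

\begin{theo}[\textit{\textbf{non-universality}}]\label{thm:main}
Let $1<\gamma\le2$, $K_1\in\mathbb K_\gamma$ and $\delta>0$. There is $K\in\mathbb K_\gamma$, with $K-K_1$ smooth, nonnegative and local, which has the following properties.
\begin{enumerate}[(i)]
\item For every $\tau\in[2,1+\gamma]$ there is a nonempty open set of data in $\mathbb Y$ for which $\tau-\delta\le\underline\tau\le\overline\tau\le\tau+\delta$.
\item For all $2\le\tau_-\le\tau_+\le1+\gamma$ there is a datum for which $|\underline\tau-\tau_-|\le\delta$ and $|\overline\tau-\tau_+|\le\delta$.
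\end{enumerate}
All these solutions gel in finite time, and none of them satisfies \eqref{eq:SH} for any choice of $s(t)$. In both cases one can find such data which are smooth and compactly supported, and such data which are carried by four integers. The same conclusions hold for all kernels in a neighbourhood of $K$ in $\mathbb K_\gamma$.
\end{theo}

For example, there is a smooth function $W$, homogeneous of degree zero, with $1\le W\le C$, such that the kernel $xy\,W(x,y)$ has a solution with $\underline\tau<2.01$ and $\overline\tau>2.99$. Since integer data are allowed, the theorem also covers the discrete equation. It follows from a more precise statement: the local exponent, read at successive scales, can be made to follow any continuous map of an interval.

\begin{theo}[\textit{\textbf{prescribed dynamics of the exponent}}]\label{thm:dyn}
Let $1<\gamma\le2$, let $I\subset(2,1+\gamma)$ be a compact interval, let $\Phi\colon I\to\operatorname{int}I$ be continuous, and let $\delta>0$. There are a smooth symmetric local kernel $K_0\ge0$ of degree $\gamma$, a number $\eps>0$ and an open set $\mathbb U\subset\mathbb Y$ with the following property. If $K\in\mathbb K_\gamma$ and $|K-K_0|\le\eps H$, then every solution starting in $\mathbb U$ gels in finite time and violates \eqref{eq:SH}. Moreover, there are continuous functions $\tau_j\colon\mathbb U\to I$, $j\ge0$, such that
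\begin{gather*}
|\tau_{j+1}-\Phi(\tau_j)|\le\delta,\\
\Big|\underline\tau-\liminf_{j\to\infty}\frac1j\sum_{i<j}\tau_i\Big|\le2\delta,
\qquad
\Big|\overline\tau-\limsup_{j\to\infty}\frac1j\sum_{i<j}\tau_i\Big|\le2\delta .
\end{gather*}
The set $\mathbb U$ contains a continuous curve of smooth compactly supported data, and one of data carried by four integers, each parametrised by $\tau_0\in\operatorname{int}I$.
\end{theo}

The modification of the kernel is large, and the theorems do not decide the scaling hypothesis for the kernels \eqref{eq:classical} themselves. They show that it cannot follow from homogeneity, positivity, smoothness and the behaviour as $x/y\to0$, which are the properties on which scaling theory is based.

The kernel $K_0$ encodes a finite reaction network. The network waits, and then abruptly builds a copy of its own starting configuration at a larger size. This strategy is borrowed from Tao's blow-up construction for an averaged Navier--Stokes equation \cite{Tao}. The delay is produced by exhausting an inhibitor, as in a chemical clock reaction. Encoding reactions through arithmetically independent sizes goes back to Norris's example of non-uniqueness \cite{Nor}, where the kernel is not homogeneous. Chaotic blow-up has been observed numerically in shell models \cite{Mai}.

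The main difficulty is that a positive homogeneous kernel disturbs the network with the same relative strength at infinitely many scales. We overcome it by proving that the displacement of clusters from their nominal sizes is contracted from one scale to the next. As in \cite{CLT}, contraction appears once the symmetries are factored out. The narrowing of peaks by averaging also underlies \cite{BNV2}.

\subsection{Organization of the paper}
Section \ref{sec:net} constructs the network, and Section \ref{sec:lat} analyses the resulting system of ordinary differential equations. Theorem \ref{thm:dyn} is proved in Section \ref{sec:pos} and Theorem \ref{thm:main} in Section \ref{sec:main}.

\section{Construction of the network}\label{sec:net}

Fix $\gamma,I,\Phi,\delta$ as in Theorem \ref{thm:dyn}. In Sections \ref{sec:net}--\ref{sec:pos} we use the variable $\theta=\tau-2$, so that $I\subset(0,\gamma-1)$. Decreasing $\delta$, we assume that the closed $\delta$-neighbourhood of $\Phi(I)$ lies in $I$, and that the closed $\delta$-neighbourhood $I_\delta$ of $I$ lies in $(0,\gamma-1)$.

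\subsection{Species and reactions}
A species is denoted by its size. There are four \emph{reagents}, the integers
\[
\sA=1\ <\ \sC=\sB-2\ <\ \sB\ <\ \sD,
\]
where $\sB$ and $\sD$ are absolute constants fixed in Lemma \ref{lem:arith}. Put
\[
\Pi=3\sA+2\sB+\sD,\qquad \Lambda=2+N\Pi,
\]
with $N$ a large integer. The other species, called \emph{walkers}, are built by absorbing one reagent at a time. A word such as $\sA^3\sB^2\sD$ lists the reagents in the order of absorption. With $k$ a large parameter, the reactions are as follows.
\begin{enumerate}[(a)]
\item $\sA+\sB\to\sX$, with rate constant $1$.
\item \emph{The trunk.} The walker $\sX$ absorbs the word $\sB^{13}$ and becomes $\sZ=\sA+14\sB$. Each step has rate constant $k$.
\item \emph{Four lanes}, one for each reagent $\sR$. The lane starts from a walker of the trunk, absorbs the \emph{loop} $\sA^3\sB^2\sD$ a number of times, and then absorbs a \emph{tail}. Each step has rate constant $k$.
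\[
\begin{array}{c|c|c|l}
\sR&\text{start}&\text{loops}&\text{tail}\\ \hline
\sA&\sA+3\sB&N\sA-2&\sA^3\sD\sA^4\sB\sD\\
\sC&\sA+6\sB&N\sC-2&\sA\sD^2\\
\sB&\sA+10\sB&N\sB-4&(\sA^3\sD)^3\sA^2\sD\\
\sD&\sA+13\sB&N\sD-7&(\sA^3\sD)^6\sA\sD^3\sB\sA
\end{array}
\]
Adding up, lane $\sR$ ends at the size $2\sR+N\sR\Pi=\Lambda\sR$. Its last reaction is called \emph{final}, and $\Lambda\sR$ is not counted as a walker.
\item \emph{Filters.} The $i$-th filter of a lane, $i=1,2,\dots$, sits at the walker which has completed $i$ loops and absorbed one more $\sA$. This walker can also absorb $\sB$, with rate constant $\kappa k$, where $\kappa>0$ is the \emph{strength} of the filter. Each lane has at most $\log\Lambda$ filters, specified below.
\item $\sX+\sC$ and $\sZ+\sD$, both with rate constant $k^4$.
\end{enumerate}
The products of (d) and (e) take part in no reaction and are called \emph{inert}. The other walkers are \emph{active}. The walkers form a tree rooted at $\sX$.

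The network is repeated at all scales. \emph{Generation} $j\in\mathbb Z$ consists of the sizes $\Lambda^jp$, where $p$ is a species. Thus the final reactions supply the reagents of the next generation. Let $\cS$ be the set of all these sizes. Let $\cR$ be the finite set of ratios $p/p'$ and $p'/p$, where $\{p,p'\}$ ranges over the reacting pairs in (a)--(e).

A homogeneous kernel cannot distinguish between pairs with the same ratio. The next lemma shows that this creates no new reaction within $\cS$, and that a stray cluster cannot grow forever by absorbing clusters from $\cS$ while staying outside $\cS$.

\begin{lem}\label{lem:arith}
One can fix $\sB$ and $\sD$ so that the following holds for all large $N$.
\begin{enumerate}[(i)]
\item The sizes $\Lambda^jp$ are pairwise distinct.
\item If $x,x'\in\cS$ and $x/x'=p/p'$ for a reacting pair $\{p,p'\}$, then $(x,x')=\Lambda^j(p,p')$ for some $j$.
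\item There is no infinite sequence $y_i\notin\cS$ such that $y_{i+1}=y_i+x_i$ with $x_i\in\cS$ and $y_i/x_i\in\cR$.
\end{enumerate}
\end{lem}

\begin{proof}
Give the reagents the \emph{labels}
\[
\ell(\sA)=(1,0),\quad \ell(\sB)=(0,1),\quad \ell(\sC)=(-2,1),\quad \ell(\sD)=(-3,-2).
\]
Extend $\ell$ additively to walkers, and put $\ell(\Lambda^jp)=2^j\ell(p)$. Labels then add in every reaction, including the final ones. We identify a label with a linear form in two variables. If $\nu(p)$ is the number of copies of $\sD$ in $p$, then
\[
p=\ell(p)(\sA,\sB)+\nu(p)\Pi .
\]
A loop has label zero. Following the words in (a)--(e), one finds that the label of a walker either lies in $\{1,\dots,5\}\times\{1,\dots,15\}$ or is one of
\[
(-1,2),\ (-1,4),\ (-2,12),\ (-1,-1),\ (-4,-3),\ (-7,-5),\ (-7,-4).
\]
The label $(3,2)$ does not occur, and $(5,2)$ occurs only for the last walker $\sG$ of lane $\sA$. Hence each of $\sA,\sB,\sC,\sD,\sG$ is \emph{isolated}, meaning that its label is proportional to the label of no other species.

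Consider the finitely many nonzero polynomials $2^J\ell_1\ell_2\ell_3-\ell_4\ell_5\ell_6$, where $0\le J\le6$ and the $\ell_i$ range over the labels listed above. Fix $\sB\ge4$ so that none of them vanishes at $(1,\sB)$. Then fix $\sD>20\sB$ larger than all their absolute values at that point. For large $N$ all species lie in $[1,\Lambda\sD)\subset[1,\Lambda^2)$. Since $\Lambda\equiv2\pmod\Pi$, reduction modulo $\Pi$ gives, for $x_i=\Lambda^{j_i}p_i$,
\begin{equation}\label{eq:lift}
x_1x_2x_3=x_4x_5x_6\quad\Longrightarrow\quad
\ell(x_1)\ell(x_2)\ell(x_3)=\ell(x_4)\ell(x_5)\ell(x_6).
\end{equation}
The same holds for shorter products, by padding with $\sA$.

(i) Two species of equal size have the same $\ell$ and the same $\nu$. A lane starting from $\sA+h\sB$ uses, in its loops and filters, only labels with second entry $h$, $h+1$ or $h+2$. These ranges are disjoint for different lanes. In the tail of lane $\sR$ the second entry is at most $h$, and $|\nu-N\sR|\le7$. For large $N$, the lanes with smaller $h$ and all filters have smaller $\nu$. Lane walkers with first entry $1$ have $\nu\ge1$, whereas $\nu=0$ on the trunk. Sizes increase along each lane, a filter product has a label different from those in the loops, and the labels of the products of (e) occur nowhere else. So the species are distinct.

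Now suppose $p=\Lambda^jp'$ with $j\ge1$. Then $j=1$, $p'<\sD$, $\ell(p)=2\ell(p')$ and $\nu(p)=Np'$. No species has label $2\ell(\sR)$, so $p'$ is a walker with $\nu(p')=0$, and $\sB<p'\le16\sB$. The value of $\nu(p)$ then places $p$ in a loop of lane $\sD$. The only label there with two even entries is $(4,14)$. But no walker with $\nu=0$ has label $(2,7)$.

(ii) We may assume that $p'$ is a reagent. By \eqref{eq:lift}, $\ell(p')$ divides $\ell(x')\ell(p)$. Since $p'$ is isolated and $p\ne p'$, we get $x'=\Lambda^jp'$.

(iii) Suppose there is such a sequence, and write $y_i=x_ip_i/p_i'$ with $\{p_i,p_i'\}$ a reacting pair. Consider the rational functions $\rho_i=\ell(x_i)\ell(p_i)/\ell(p_i')$. By \eqref{eq:lift},
\[
\rho_{i+1}=\frac{\ell(x_i)\,\ell(p_i+p_i')}{\ell(p_i')}=\rho_i+\ell(x_i).
\]
Thus the class of $\rho_i$ modulo linear forms is independent of $i$. On the other hand, $2^{-j_i}\rho_i$ takes finitely many values, where $j_i\to\infty$ is the generation of $x_i$. The class is therefore zero, which forces $\ell(x_i)$ to be proportional to $\ell(p_i')$.

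As $y_i\notin\cS$, the species $p_i'$ is not isolated, so $p_i$ is a reagent. Next, $\rho_{i+1}$ is proportional both to $\ell(p_i+p_i')$ and to $\ell(p_{i+1})$. Hence $p_i+p_i'=\Lambda p_{i+1}$, and all these reactions are final. Lane $\sD$ ends by absorbing $\sA$, and the other lanes end by absorbing $\sD$. So $p_i$ alternates between $\sA$ and $\sD$. When $p_i=\sD$ and $p_{i+1}=\sA$ we have $p_i'=\sG$, which is isolated. This is a contradiction.
\end{proof}

\subsection{Choice of the filters}
A \emph{fork} is a walker which can absorb both $\sA$ and $\sB$. If the concentrations of $\sB$ and $\sA$ are in the ratio $u$, the two branches receive the fractions $1/(1+\kappa u)$ and $\kappa u/(1+\kappa u)$ of the outflow, with $\kappa=1$ on the trunk. Let $P_\sR(u)$ be the product of these fractions along the path from $\sX$ to $\Lambda\sR$, and let $f_\sR$ be the number of forks on this path. Put $J=\{e^\theta-1:\theta\in I\}\subset(0,e-1)$.

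Integer combinations of the functions $\log(1+\kappa u)$, $\kappa>0$, are dense in $C(J)$. Indeed, by taking difference quotients in $\kappa$, their closure contains all real multiples of $u/(1+\kappa u)$. A measure annihilating these functions has vanishing moments of all positive orders, and so is zero. We can therefore choose finitely many filters in lanes $\sA$ and $\sB$ so that
\begin{equation}\label{eq:filter}
\Big|\log\frac{P_\sB}{P_\sA}(e^\theta-1)-\log\big(e^{\Phi(\theta)}-1\big)\Big|\le\frac\delta4
\qquad(\theta\in I).
\end{equation}
Lane $\sD$ gets $\lfloor\log\Lambda\rfloor$ filters of strength $1$, so that
\begin{equation}\label{eq:PD}
P_\sD(u)=u^3(1+u)^{-4-\lfloor\log\Lambda\rfloor}.
\end{equation}
Lane $\sC$ gets one filter, so $f_\sC=3$. Set $\beta=\delta/(4(f_\sA+f_\sB+f_\sC))$. Fix $L\in(0,1)$ so small that, for $u\in J$,
\begin{equation}\label{eq:L}
|a-1|,\ |b-u|\le50L\quad\Longrightarrow\quad \Big|\log\frac{b}{au}\Big|\le\beta
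\ \text{ and }\ ab\ge\frac u2 .
\end{equation}
Put $c_+=L\min J/8$. Finally, choose the strength of the filter in lane $\sC$, and then $c_->0$, so that $4c_-\le P_\sC/P_\sA\le c_+/4$ on $J$.

The remaining parameters will be fixed in the order $\Lambda$, $k$, $K_0$, $\eps$.

\section{Proof for the lattice system}\label{sec:lat}

In this section the constants in $\lesssim$, $\gtrsim$ and $\asymp$ are independent of $\Lambda$ and $k$. Those in $O(\cdot)$ may depend on $\Lambda$ but not on $k$. We put $\zeta=k^{-3/2}$.

Let $z_{j,p}$ be $\Lambda^{j\gamma}$ times the concentration at the size $\Lambda^jp$. The \emph{lattice system} $\dot z=\mathcal Q(z)$ is defined as follows. A reaction $\{p,p'\}$ with rate constant $r$ removes the flux $rz_{j,p}z_{j,p'}$ from $z_{j,p}$ and from $z_{j,p'}$, and adds it to $z_{j,p+p'}$. If the reaction is final, $\Lambda^\gamma$ times the flux is added to $z_{j+1,\sR}$ instead.

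Small displacements of the sizes will be described by the linear \emph{tracer system} $\dot w=\mathcal L_zw$. Here the same reaction removes $rw_{j,p}z_{j,p'}$ from $w_{j,p}$, removes $rz_{j,p}w_{j,p'}$ from $w_{j,p'}$, and adds their sum to $w_{j,p+p'}$. If the reaction is final, $\Lambda^{\gamma-1}$ times the sum is added to $w_{j+1,\sR}$ instead. One solution is $pz:=(p\,z_{j,p})_{j,p}$, which corresponds to a dilation.

Both systems are given by bounded bilinear maps on $\ell^1$, whose norm we denote by $\|\cdot\|$. They preserve nonnegativity, and no generation is influenced by later ones. For a datum $z\ge0$ define
\begin{align*}
\cF(z)&=\Lambda^\gamma\sum_{j\ge0}\ \sum_{p\text{ active}}z_{j,p}+\sum_{j\ge1}\sum_\sR z_{j,\sR},\\
\cE(z)&=\text{the total amount added to generation $0$ by generation $-1$ during }[0,L],\\
\cB(z)&=\sup_{0\le t\le L}\ \sum_{j<0}\sum_pz_{j,p}(t)+\sum_{j\ge0}\ \sum_{p\text{ inert}}z_{j,p}(0).
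\end{align*}
The last two involve only the evolution of the negative generations, which we require to exist on $[0,L]$. We write $a,b,c,d,x$ for the coordinates of $\sA,\sB,\sC,\sD,\sX$ in generation $0$, and $a_1,\dots,x_1$ for those in generation $1$. Let $\mathcal Z$ be the set of nonnegative $z\in\ell^1$ such that
\begin{gather*}
a=1,\qquad \theta:=\log(1+b)\in I,\qquad c\in[c_-,c_+],\qquad
\vartheta:=-\frac{\log d}{\log\Lambda}\in I_\delta,\\
\cF(z)\le\zeta,\qquad\cE(z)\le\zeta,\qquad\cB(z)\le1 .
\end{gather*}

\begin{prop}\label{prop:step}
Let $\Lambda$, and then $k$, be large. For each $z\in\mathcal Z$ there is $t_1\in(0,L/2]$, depending continuously on the generations $j\le0$ of $z$, such that the solution exists on $[0,t_1]$ with $\|z(t)\|=O(1)$. Put
\[
\lambda=a_1(t_1),\qquad z'_{j,p}=\lambda^{-1}z_{j+1,p}(t_1).
\]
Then $\lambda\asymp\Lambda^{\gamma-1-\vartheta}$, in particular $\lambda\ge16$, and $z'\in\mathcal Z$. More precisely, the parameters of $z'$ satisfy
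\begin{gather*}
|\theta'-\Phi(\theta)|\le\tfrac34\delta,\qquad|\vartheta'-\theta|\le\tfrac34\delta,\qquad c'\in[2c_-,c_+/2],\\
\cF(z')\le\zeta/2,\qquad\cE(z')\le\zeta/2,\qquad\cB(z')\le\tfrac12 .
\end{gather*}
\end{prop}

\begin{proof}
Reactions do not increase the number of clusters within a generation, so generations $0$ and $1$ exist on $[0,L]$. Put $u=b(0)$, and note that $ab\le2$. No walker makes more than $17$ consecutive steps without absorbing $\sD$, and the supply of $\sD$ is at most $d(0)+\zeta$. Hence the consumption of $\sA$ and $\sB$ on $[0,L]$ is at most $20(2L+\Lambda^{-\vartheta}+2\zeta)$, and \eqref{eq:L} applies throughout $[0,L]$. In particular, each fork of generation $0$ splits its outflow in fractions which are within a factor $e^{\pm\beta}$ of their values at $u$.

\emph{Step 1: the delay.} Let $S(t)=\int_0^tab$, and define $t_0$ by $S(t_0)=c(0)$. Then $t_0\le L/4$. Set
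\[
t_1=t_0+\frac1\Lambda,\qquad \sigma(t)=(S(t)-c(0))_+\asymp(t-t_0)_+ .
\]
The amount of $\sX$ which has not been destroyed by $\sC$ is
\[
\Sigma(t):=x(t)+\int_0^tkbx=x(0)+S(t)-\int_0^tk^4cx .
\]
The last integral is at most $c(0)+\zeta$, so $\Sigma\ge\sigma-\zeta$. It is also at most $S+\zeta$, so $c\ge\zeta$ as long as $S\le c(0)-2\zeta$. During that time $\dot x\le2-k^4\zeta x$, which gives $\Sigma=O(\zeta+k^{-3}\zeta^{-1})=O(\zeta)$. Afterwards we use $\dot\Sigma\le\dot S$. Thus
\begin{equation}\label{eq:Sigma}
\Sigma=\sigma+O(\zeta)\qquad\text{on }[0,L].
\end{equation}

\emph{Step 2: the pulse.} Consider a set of active walkers which contains the predecessors of its members, and suppose each member is consumed at a rate at least $r$ on $[0,t]$. Then their total content on $[0,t]$ is $O(\zeta+1/r)$. To see this, weight each member by the length of the longest path leaving it. The weighted content $U$ satisfies $\dot U\le O(1)-rU/O(1)$.

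Every active walker of generation $0$ is consumed at a rate $\gtrsim kd$. Let $t_h$ and $t_e$ be the first times at which $d=d(0)/2$ and $d=k^{-1/2}$ respectively, or $L$ if there is no such time. The active content is then $O(k^{-1})$ up to $t_h$, and $O(k^{-1/2})$ up to $t_e$.

Let $Y_\sR(t)$ be the cumulative flux through the final reaction of lane $\sR$. At each walker, the cumulative outflow equals the cumulative inflow up to the initial and present contents. With $\bar\sigma(t)=\sigma(t\wedge t_e)$, we deduce from \eqref{eq:Sigma} that, for $t\le t_e$,
\begin{equation}\label{eq:Y}
e^{-\beta f_\sR}P_\sR(u)\bar\sigma-\varrho\ \le\ Y_\sR\ \le\ e^{\beta f_\sR}P_\sR(u)\bar\sigma+\varrho,
\qquad
\varrho=\begin{cases}O(k^{-1}),&t\le t_h,\\ O(k^{-1/2}),&t>t_h.\end{cases}
\end{equation}
The number of reactions which consume $\sD$ is $\lesssim\Lambda$, and each has cumulative flux at most $\sigma+O(\zeta)$. Lane $\sA$ contains $N\asymp\Lambda$ of them, each with cumulative flux at least $Y_\sA-\zeta$. So $d(0)-d(t)\asymp\Lambda\sigma(t)$ for $t\le t_e$, up to an error $O(k^{-1/2})$. It follows that
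\begin{equation}\label{eq:pulse}
t_h-t_0\asymp t_e-t_0\asymp\sigma(t_e)\asymp\Lambda^{-1-\vartheta}.
\end{equation}
After $t_e$, only $O(k^{-1/2})$ of $\sD$ is available. Each lane absorbs $\sD$ in one of its last three steps, so $Y_\sR(L)-Y_\sR(t_e)=O(k^{-1/2})$. Hence \eqref{eq:Y} holds on all of $[0,L]$.

\emph{Step 3: generation $0$ shuts down.} The walkers of the trunk other than $\sZ$ are always consumed at a rate $\gtrsim k$. So the cumulative inflow into $\sZ$ is $\gtrsim\sigma-O(k^{-1})$. Its cumulative outflow is at most $\sigma(t_e)+O(k^{-1/2})$. By \eqref{eq:pulse},
\[
z_{0,\sZ}\gtrsim1/\Lambda\quad\text{on }[t',L],\qquad t':=t_0+\tfrac1{3\Lambda}.
\]
Let $v\ge0$ solve the tracer system. Suppose that its initial content in the reagents and active walkers of generation $0$, together with all that generation $-1$ adds during $[0,L]$, is at most $W$. We claim that
\begin{equation}\label{eq:late}
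\text{the amount of $v$ added to generation $1$ during $[t_1,L]$ is }O(k^{-3}W).
\end{equation}
The reaction $\sZ+\sD$ gives $\int k^4z_{0,\sZ}\,d\le1$ and $\int k^4z_{0,\sZ}\,v_{0,\sD}\le W$. Hence
\[
\int_{t'}^Ld=O(k^{-4}),\qquad\int_{t'}^Lv_{0,\sD}=O(k^{-4}W).
\]
After $t'$, every other reaction involving $\sD$ therefore carries in total $O(k^{-3})$ of $z$ and $O(k^{-3}W)$ of $v$. This settles lanes $\sA$, $\sB$ and $\sC$.

In lane $\sD$, two walkers follow the last absorption of $\sD$, and both are consumed at a rate $\asymp k$. By the time $t_0+\frac2{3\Lambda}$, all but an exponentially small part of what they held at $t'$ has left. From then on, the last two reactions carry in total $O(k^{-3})$ of $z$, and so they pick up $O(k^{-3}W)$ of $v$ from $\sA$ and $\sB$. The tracer already present in these two walkers drains in the same way before $t_1$. This proves \eqref{eq:late}. Taking $v=pz$ shows that the amount of $z$ added to generation $1$ during $[t_1,L]$ is $O(k^{-3})$.

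\emph{Step 4: generation $1$ waits.} Put $q=\Lambda^\gamma\bar\sigma$, so that $q(t_h)\asymp q(t_1)\asymp\Lambda^{\gamma-1-\vartheta}$. Let $t_c\in(t_0,t_h)$ be the time at which $q=Q/k$, where $Q=O(1)$ is a large constant. By \eqref{eq:Y}, we have $a_1,b_1=O(1/k)$ on $[0,t_c]$. On $[t_c,t_1]$ we have $\Lambda^\gamma Y_\sR\asymp q$ for $\sR=\sA,\sB,\sC$. Since $t_1-t_c\le1/\Lambda$ and $\gamma\le2$,
\begin{equation}\label{eq:S1}
S_1(t):=\int_0^ta_1b_1\lesssim\Lambda^{-\vartheta}q(t)+O(k^{-2})\qquad(t\le t_1).
\end{equation}
Consequently $c_1\ge\Lambda^\gamma Y_\sC-S_1-\zeta\ge1/k$ on $[t_c,t_1]$, and there $\dot x_1\le O(1)-k^3x_1$. On this interval we get $x_1(t)-x_1(t_c)\le O(k^{-3})$ and $\int_{t_c}^tkb_1x_1=O(k^{-2})$. Together with $S_1(t_c)=O(k^{-2})$, this gives
\begin{equation}\label{eq:leak}
\int_0^t(a_1b_1-k^4c_1x_1)\le O(k^{-2})\qquad(t\le t_1).
\end{equation}

Let $\cF_1$ be the functional $\cF$ shifted by one generation. It counts the active walkers with $j\ge1$ and the reagents with $j\ge2$. Only reaction (a) can increase it, so
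\[
\frac{\mathrm d}{\mathrm dt}\cF_1\le\Lambda^\gamma(a_1b_1-k^4c_1x_1)+\Lambda^\gamma\cF_1^2 .
\]
By \eqref{eq:leak}, $\cF_1\le2\zeta$ on $[0,t_1]$. The inert walkers created in the generations $j\ge1$ amount to at most $S_1+O(\zeta)$. In particular the whole solution exists on $[0,t_1]$, with norm $O(1)$.

\emph{Step 5: conclusion.} By \eqref{eq:leak}, each reaction of generation $1$ other than $\sA+\sB$ and $\sX+\sC$ has cumulative flux $O(\zeta)$ on $[0,t_1]$. So $d_1(t_1)=\Lambda^\gamma Y_\sD(t_1)+O(\zeta)$. By \eqref{eq:S1}, each of the other three reagents equals $\Lambda^\gamma Y_\sR(t_1)$ up to a relative error $\lesssim\Lambda^{-\vartheta}$. The assertions on $\lambda,\theta',\vartheta',c'$ now follow from \eqref{eq:Y}, \eqref{eq:pulse}, \eqref{eq:filter}, \eqref{eq:PD} and the choice of $\beta$ and $c_\pm$. Here we use that $\log(1+u)$ is a $1$-Lipschitz function of $\log u$.

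The solution starting from $z'$ is $\lambda^{-1}z_{j+1,p}(t_1+t/\lambda)$, and $t_1+L/\lambda\le L$. Step 3 therefore gives $\cE(z')=O(k^{-3})$. Step 4 gives $\cF(z')\le2\zeta/\lambda$ and
\[
\cB(z')\lesssim\frac{1+S_1(t_1)}\lambda\lesssim\lambda^{-1}+\Lambda^{-\vartheta}.\qedhere
\]
\end{proof}

We next show that the tracer system is a contraction modulo dilations. For $z\in\mathcal Z$ and $w\in\ell^1$, set
\begin{equation}\label{eq:h}
\eta_\sR=\frac{w_{0,\sR}}{\sR\,z_{0,\sR}},\qquad
\cC=\max_\sR|\eta_\sR|,\qquad
h=\frac{3\sA\eta_\sA+2\sB\eta_\sB+\sD\eta_\sD}{\Pi}.
\end{equation}
Note that $|h|\le\cC$. In the next statement and its proof, $\cF,\cE,\cB$ denote the three functionals above, evaluated on the solution $v$ of the tracer system with datum $|w|$. They are seminorms in $w$.

\begin{prop}\label{prop:contr}
Let $\Lambda$, and then $k$, be large. There is $Q\ge1$ such that the norms
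\[
\|w\|_z=\cC+Q(\cF+\cE)+Q^{-1}\cB
\]
have the following property. If $z\in\mathcal Z$, if $w(t)$ solves the tracer system with datum $w$, and if
\[
w'_{j,p}=\lambda^{-1}\big(w_{j+1,p}(t_1)-h\,p\,z_{j+1,p}(t_1)\big),
\]
then $\|w'\|_{z'}\le\frac12\|w\|_z$.
\end{prop}

\begin{proof}
Put $W=\cC+\cF+\cE$, and use primes for the seminorms of $w'$. By positivity, $|w(t)|\le v(t)$. The amount of $v$ which passes through the reagents and active walkers of generations $0$ and $1$ is $O(W)$. Applying \eqref{eq:late} to $v+|h|pz$ gives $\cE'=O(k^{-3}W)$.

The quantity $\cF_1(v)$ can grow only when tracer leaves a reagent through one of the reactions (a)--(c). Since $\cF_1(z)\le2\zeta$, the reactions (b) and (c), and reaction (a) in the generations $j\ge2$, contribute $O(k\zeta)(W+\cF_1(v))$ to its derivative. The reactions $\sA+\sB$ and $\sX+\sC$ in generation $1$ contribute
\[
\Lambda^\gamma\big(v_{1,\sA}b_1+a_1v_{1,\sB}-k^4c_1v_{1,\sX}\big).
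\]
Exactly as for \eqref{eq:leak}, the integral of this expression is at most $O(k^{-1}W)$ before $t_c$, and at most $O(k^{-2}W)$ after $t_c$. So $\cF_1(v(t))\le\cF+O(k^{-1/2}W)$ on $[0,t_1]$. The tracer newly deposited in inert walkers of the generations $j\ge0$ is then $O(W)$. Including the term $hpz$, we obtain
\[
\cF'\le\lambda^{-1}\cF+O(k^{-1/2}W),\qquad\cB'\le\lambda^{-1}\cB+O(W).
\]

It remains to bound $\cC'$. For a species or a final product $p$, let $\xi(p)$ be the sum of $\sR\eta_\sR$ over the reagents of which $p$ is made. Put $\eta'_\sR=\xi(\Lambda\sR)/(\Lambda\sR)$, and define $\xi'$ from $\eta'$ in the same way. Apart from a bounded number of reagents, $\Lambda\sR$ consists of loops. Hence $|\eta'_\sR-h|\lesssim\cC/\Lambda$.

The functions $\xi(p)z_{0,p}$ and $\xi'(p)z_{1,p}$ solve the tracer equations of generations $0$ and $1$, with a source in generation $0$ of total size $O(\zeta\cC)$. Their difference from $w$ vanishes initially on the reagents of generation $0$. Its other non-inert initial values and its source have total size $O(\cF+\cE+\zeta\cC)$. Therefore
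\[
w_{1,\sR}(t_1)=\sR\,\eta_\sR'\,z_{1,\sR}(t_1)+O(\cF+\cE+\zeta\cC),
\]
and $\cC'\le\frac18\cC+O(\cF+\cE)$. The four estimates give the claim if we choose $Q=O(1)$ large, and then $k$ large.
\end{proof}

From now on $\Lambda$ and $k$ are fixed. By Gronwall's lemma, $\cE(z)$ and $\cB(z)$ are Lipschitz on a uniform neighbourhood of $\mathcal Z$ in the nonnegative cone. For the same reason,
\begin{equation}\label{eq:norms}
C^{-1}\|w\|\le\|w\|_z\le C\|w\|,\qquad
\big|\|w\|_z-\|w\|_{\widetilde z}\big|\le C\|z-\widetilde z\|\,\|w\|
\qquad(z,\widetilde z\in\mathcal Z).
\end{equation}

\section{Proof for positive kernels}\label{sec:pos}

Constants may now depend on the whole network. Unless stated otherwise, they are independent of $\eps\le1$, of $K$ and of the solution.

\subsection{The kernel and a weight}
Call $(y,x)$ a \emph{stray pair} if $x\in\cS$, $y\notin\cS$ and $y/x\in\cR$. Modulo powers of $\Lambda$ there are finitely many of them. Choose $\delta_0\in(0,\frac12)$ so small that the \emph{cells} $I_x=[xe^{-\delta_0},xe^{\delta_0}]$, $x\in\cS$, are disjoint. We also require that, for each stray pair, neither $y$ nor $y+x$ lies in a cell unless it belongs to $\cS$. We call $I_x\times I_{x'}$ a \emph{reacting box} if $x/x'\in\cR$. By Lemma \ref{lem:arith}(ii) these boxes correspond exactly to the reactions of the network, and $I_x+I_{x'}=I_{x+x'}$ for each of them.

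There is a smooth function $\psi$ on $(0,\infty)$, positive outside $\cS$, such that
\begin{equation}\label{eq:psi}
\begin{gathered}
\psi(\Lambda y)=\Lambda^\gamma\psi(y),\qquad \psi(y)=x^{\gamma-2}(y-x)^2\ \text{ on }I_x,\\
\psi(y+x)<\psi(y)\ \text{ for every stray pair }(y,x).
\end{gathered}
\end{equation}
Indeed, the last condition is automatic if $y+x\in\cS$. The remaining arrows $y\to y+x$ form a finite graph modulo powers of $\Lambda$, and this graph has no cycle by Lemma \ref{lem:arith}(iii). We assign positive values to $\psi(y)/y^\gamma$ at its vertices, decreasing fast enough along the arrows, and interpolate.

Now let $K_0(x,y)=(xy)^{\gamma/2}\varkappa(\log(x/y))$. Here $\varkappa\ge0$ is smooth, even, and supported within a distance $\delta_1\le\delta_0/2$ of $\log\cR$. We choose it so that $K_0(p,p')$ is the rate constant of each reaction $\{p,p'\}$. This is possible because distinct reactions have distinct ratios. For small $\delta_1$ the following holds.
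\begin{quote}
$(*)$\ Suppose $K_0(y,y')>0$ and $(y,y')$ lies in no reacting box. Then at least one of the two points satisfies $\psi(\cdot)\ge C^{-1}(\cdot)^\gamma$. If only one does, then $\Delta\psi(y,y')\le0$.
\end{quote}
Indeed, both points satisfy the inequality if both are at logarithmic distance at least $\delta_1$ from $\cS$. Otherwise $(y,y')$ is, up to order, within logarithmic distance $2\delta_1$ of a stray pair, and \eqref{eq:psi} applies by continuity.

Let $\chi_x(y)=\chi(y/x)$ be a smooth cutoff with values in $[0,1]$, supported in $I_x$ and equal to $1$ near $x$. For a measure $n\ge0$ and $x=\Lambda^jp$, put
\[
z_{j,p}(n)=\Lambda^{j\gamma}\!\int\chi_x\dd n,\qquad
w_{j,p}(n)=\Lambda^{j(\gamma-1)}\!\int(y-x)\chi_x(y)\,n(\mathrm dy),\qquad
V(n)=\int\psi\dd n.
\]
With $M=M_\gamma$, we have $C^{-1}M\le\|z\|+V\le CM$.

\begin{lem}\label{lem:est}
If $|K-K_0|\le\eps H$, then along a solution of \eqref{eq:smol} with locally bounded $M_2$,
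\begin{align*}
\|\dot z-\mathcal Q(z)\|&\le C\big(\eps M^2+V^{1/2}M^{3/2}\big),\\
\|\dot w-\mathcal L_zw\|&\le C\big(\eps M^2+VM\big),\\
\dot V&\le C\big(\eps M^2+\|w\|^2+V^{3/2}M^{1/2}\big).
\end{align*}
\end{lem}

\begin{proof}
If $\phi(0)=0$ and $|\phi'(y)|\le Cy^{\gamma-1}$, then $|\Delta\phi|\le C(y\wedge y')(y\vee y')^{\gamma-1}$. Hence
\begin{equation}\label{eq:HD}
H\,|\Delta\phi|\le C(yy')^\gamma .
\end{equation}
This applies to $\psi$. Since the cells are disjoint, it also applies to any sum, with arbitrary signs, of the test functions defining $z$, or of those defining $w$. So $K-K_0$ contributes at most $C\eps M^2$ to each line.

By $(*)$ and \eqref{eq:HD}, the part of $K_0$ outside the reacting boxes contributes at most $CVM$ to the first two lines, and at most $CV^2$ to the third.

On a reacting box write $y=x(1+\eta)$ and $y'=x'(1+\eta')$. Then
\[
K_0(y,y')=K_0(x,x')\big(1+O(|\eta|+|\eta'|)\big),
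\]
and the cutoffs $\chi_x(y)$, $\chi_{x'}(y')$ and $\chi_{x+x'}(y+y')$ all equal $1+O(\eta^2+\eta'^2)$. In each term of \eqref{eq:smol}, replace the product of $K_0$ and the cutoff by $K_0(x,x')\chi_x(y)\chi_{x'}(y')$. The result is exactly $\mathcal Q(z)$, respectively $\mathcal L_zw$. The errors in the integrands are at most $C(yy')^\gamma(|\eta|+|\eta'|)$ and $C(yy')^\gamma(\eta^2+\eta'^2)$ respectively. Over the union of the cells,
\[
\int y^\gamma\eta^2\dd n\le CV,\qquad \int y^\gamma|\eta|\dd n\le C(VM)^{1/2}.
\]
This proves the first two lines.

Finally, since $\gamma\le2$, on a reacting box we have
\[
\Delta\psi\le2(x+x')^{\gamma-2}(y-x)(y'-x').
\]
The same replacement bounds the contribution of these boxes to $\dot V$ by $C\|w\|^2$ plus the integral of $C(yy')^\gamma|\eta\eta'|(|\eta|+|\eta'|)$. That integral is at most $CV^{3/2}M^{1/2}$.
\end{proof}

\subsection{Renormalisation}
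For $s,\omega>0$, let $R_{s,\omega}n$ be $\omega^{-1}s^\gamma$ times the image of $n$ under $y\mapsto y/s$. If $n(t)$ solves \eqref{eq:smol}, then so does $R_{s,\omega}n(T+t/\omega)$. A measure with finite second moment and support bounded away from zero is called \emph{admissible} if
\[
z(n)\in\mathcal Z,\qquad\|w(n)\|_{z(n)}\le\eps^{1/2},\qquad V(n)\le\eps^{3/4}.
\]

\begin{prop}\label{prop:ren}
Let $\eps$ be small, let $K\in\mathbb K_\gamma$ satisfy $|K-K_0|\le\eps H$, and let $n(0)$ be admissible. Let $t_1,\lambda,z',h$ be associated with $z(n(0))$ and $w(n(0))$ by Proposition \ref{prop:step} and \eqref{eq:h}. Then the solution exists on $[0,t_1]$, where $M\le C$ and $V\le2\eps^{3/4}$. Moreover, for $s=\Lambda(1+h)$ and some $\omega=\lambda+O(\eps^{3/8})$, the measure $n'=R_{s,\omega}n(t_1)$ is admissible, and $\|z(n')-z'\|\le C\eps^{3/8}$.
\end{prop}

\begin{proof}
Let $\bar z,\bar w$ solve the lattice and tracer systems with data $z(n(0))$ and $w(n(0))$. As long as $t\le t_1$, $\|z-\bar z\|\le1$ and $V\le2\eps^{3/4}$, we have $M\le C$. Lemma \ref{lem:est} and Gronwall's lemma then give, in this order,
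\[
\|z-\bar z\|\le C\eps^{3/8},\qquad\|w-\bar w\|\le C\eps^{3/4},\qquad
\|w\|\le C\eps^{1/2},\qquad V\le\eps^{3/4}+C\eps .
\]
For small $\eps$, these bounds therefore hold on all of $[0,t_1]$.

Let $n^h$ be the image of $n(t_1)$ under $y\mapsto y/(1+h)$, and recall that $|h|\le\eps^{1/2}$. We expand the test functions in $h$. The operator $y\partial_y$ maps the test function of $w_{j,p}$ to $p$ times that of $z_{j,p}$, up to an error $C(y^\gamma\psi)^{1/2}$ supported in the cell. Also $|y\psi'|\le C(y^\gamma\psi)^{1/2}$. Hence, with $z,w,V$ evaluated at $t_1$,
\begin{gather*}
\|z(n^h)-z\|\le C|h|,\\
\|w(n^h)-(w-hpz)\|+|V(n^h)-V|\le C\big(|h|V^{1/2}+h^2\big)\le C\eps^{7/8}.
\end{gather*}
Put $\widetilde\lambda=z_{1,\sA}(n^h)=\lambda+O(\eps^{3/8})$ and $\omega=\widetilde\lambda(1+h)^\gamma$. The quantities $z,w,V$ of $n'$ are those of $n^h$, shifted by one generation and divided by $\widetilde\lambda$. So $z_{0,\sA}(n')=1$ and $\|z(n')-z'\|\le C\eps^{3/8}$. The margins in Proposition \ref{prop:step} then give $z(n')\in\mathcal Z$. By Proposition \ref{prop:contr} and \eqref{eq:norms},
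\[
\|w(n')\|_{z(n')}\le\tfrac12\eps^{1/2}+C\eps^{3/4}\le\eps^{1/2}.
\]
Finally, $V(n')\le2\eps^{3/4}/\widetilde\lambda\le\eps^{3/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
Let $\mathbb U$ be the interior, in $\mathbb Y$, of the set of positive multiples of admissible measures. For $\theta\in\operatorname{int}I$ it contains
\[
\delta_\sA+(e^\theta-1)\,\delta_\sB+2c_-\,\delta_\sC+\Lambda^{-\theta}\delta_\sD,
\]
for which $w$, $V$, $\cF$, $\cE$ and $\cB$ all vanish. It also contains the data obtained by replacing each Dirac mass with a sufficiently narrow smooth bump of integral one. These are the two curves in the statement.

Let $n(0)\in\mathbb U$. Iterating Proposition \ref{prop:ren} gives times $T_j$ and admissible measures $n_j=R_{s_j,\omega_j}n(T_j)$, with $T_0=0$ and $s_0=1$. Their parameters satisfy
\begin{equation}\label{eq:seq}
\begin{gathered}
|\theta_{j+1}-\Phi(\theta_j)|\le\delta,\qquad|\vartheta_{j+1}-\theta_j|\le\delta,\qquad
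T_{j+1}-T_j\le\frac1{2\omega_j},\\
\frac{s_{j+1}}{s_j}=\Lambda\big(1+O(\eps^{1/2})\big),\qquad
2\le\frac{\omega_{j+1}}{\omega_j}\asymp\Lambda^{\gamma-1-\vartheta_j}.
\end{gathered}
\end{equation}
The constants in $\asymp$ are still independent of $\Lambda$. Thus $T_j$ increases to a finite limit $T_*$, with $T_*-T_j\le1/\omega_j$. Since $M_\gamma(T_j)\ge\omega_j/4$, the maximal interval is $[0,T_*)$.

We put $\tau_j=2+\theta_j$. At each step, $t_1$, $h$ and $\omega$ depend continuously on finitely many integrals of the solution against compactly supported smooth functions. By Proposition \ref{prop:wp}, each $\tau_j$ is continuous on $\mathbb U$.

\emph{The exponents.} Let $m_j=\omega_js_j^{1-\gamma}$. Since $z_{0,\sA}(n_j)=1$,
\begin{equation}\label{eq:lower}
n\big(T_j,[s_j/2,2s_j]\big)\ge m_j/s_j,\qquad\text{and so}\qquad\cT(s_j/2)\ge m_j/2 .
\end{equation}
We claim that also $\cT(s_j)\le Cm_j$. For $z\in\mathcal Z$, let
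\[
\cB_i(z)=\sup_{0\le t\le L}\ \sum_{l<-i}\sum_pz_{l,p}(t),
\]
computed along the lattice system. These functionals are Lipschitz uniformly in $i$. They satisfy $\cB_0\le1$ and $\cB_{i+1}(z')\le\frac12\cB_i(z)$. Hence
\[
\cB_i(z(n_j))\le2^{-i}+C\eps^{3/8}\qquad(j\ge i).
\]
Let $\phi_j(y)=\gamma\int_0^y(r\wedge s_j)^{\gamma-1}\dd r$ and $N_j(t)=\int\phi_j\dd n(t)$. For $x\le y$ we have $\Delta\phi_j\le C(x\wedge s_j)(y\wedge s_j)^{\gamma-1}$. Since $\gamma\le2$, this gives $H\Delta\phi_j\le C\phi_j(x)\phi_j(y)$, and so $\dot N_j\le C_1N_j^2$.

We estimate $N_j$ at the time $T_{j+2i}$, using $\phi_j(y)\le\gamma y^\gamma\min\{1,(s_j/y)^{\gamma-1}\}$. Split $n_{j+2i}$ into the cells of generations below $-i$, the other cells, and the rest. This gives
\[
\frac{N_j(T_{j+2i})}{\omega_{j+2i}}\le C\Big(2^{-i}+\eps^{3/8}+(4/\Lambda)^{i(\gamma-1)}\Big).
\]
Fix $i$ large, and then $\eps$ small, so that the right-hand side is at most $1/(2C_1)$. The differential inequality yields $N_j\le\omega_{j+2i}/C_1\le C\omega_j$ on $[T_{j+2i},T_*)$. Since $\phi_j(y)\ge ys_j^{\gamma-1}$ for $y\ge s_j$, the claim follows.

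Consecutive $m_j$ are comparable. Hence $C^{-1}m_j\le\cT(x)\le Cm_j$ for $s_j\le x\le s_{j+1}$. By \eqref{eq:seq}, $\log(m_{j+1}/m_j)$ differs from $-\vartheta_j\log\Lambda$ by at most a constant independent of $\Lambda$. If $\Lambda$ was taken large enough and $\eps$ is small, we conclude that, for large $j$,
\[
\Big|\frac{-\log\cT(x)}{\log x}-\frac1j\sum_{l<j}\theta_l\Big|\le2\delta
\qquad(s_j\le x\le s_{j+1}).
\]
This proves the assertions on $\underline\tau$ and $\overline\tau$.

\emph{Gelation.} We use an argument in the spirit of \cite{EMP,Fou}. In this paragraph only, constants depend on $K$. Suppose that a weak solution conserves mass on $[0,T']$, with $T'>T_*$. Then $(y-r)_+=y-y\wedge r$ is an allowed test function. Its $\Delta$ is nonnegative, and equals $r$ when both sizes are at least $r$. Put $\alpha=(\gamma-1)/2$ and $r_i=2^is_j/4$, and let
\[
G(t)=\sum_{i\ge0}2^{-i\alpha}\int(y-r_i)_+\dd n(t).
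\]
If $\mu_i$ is the mass in $[r_i,2r_i)$, then $G\le C\sum_i\mu_i\le CM_1$. Since $K\ge C^{-1}r^\gamma$ on $[r,2r]^2$, the Cauchy--Schwarz inequality gives
\[
\dot G\ge C^{-1}s_j^{\gamma-1}\sum_{i\ge0}2^{i\alpha}\mu_i^2\ge C^{-1}s_j^{\gamma-1}G^2 .
\]
By \eqref{eq:lower}, $G(T_j)\ge m_j/4$. So $G$ blows up before the time $T_j+C/\omega_j$, which is less than $T'$ for large $j$. This contradicts $G\le CM_1$, and the solution gels at $T_*$.

\emph{Failure of the scaling hypothesis.} Suppose that \eqref{eq:SH} holds. The solution $\widetilde s(t)$ of $\int y/(y+\widetilde s)\dd\pi_t=\frac12$ is continuous, and $\widetilde s/s$ has a positive limit. So we may assume that $s$ is continuous. We have $\pi_{T_j}([s_j/2,2s_j])\ge C^{-1}$, so tightness forces $s(T_j)/s_j$ to stay in a compact subset of $(0,\infty)$. Hence $s(T_{j+1})\ge e\,s(T_j)$ for infinitely many $j$.

The function $g(y)=\psi(y)/y^\gamma$ is smooth and periodic in $\log y$. By Proposition \ref{prop:ren} and the monotonicity of $M_\gamma$,
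\[
\int g(y/s_j)\,\pi_t(\mathrm dy)\le C\eps^{3/4}\qquad(T_j\le t\le T_{j+1}).
\]
The dilates of $g$ are uniformly bounded and equicontinuous in $\log y$, so \eqref{eq:SH} holds uniformly over them. Taking $j$ large as above, we get $\int g(\rho y)\,\widehat\pi(\mathrm dy)\le2C\eps^{3/4}$ for all $\rho$ in an interval of logarithmic length one. We integrate this against $\mathrm d\rho/\rho$. Since $g$ vanishes only on $\cS$, its logarithmic integral over any such interval is at least a positive constant independent of $\eps$. For small $\eps$ this is a contradiction.
\end{proof}

\section{Proof of non-universality}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We return to the variable $\tau$. We may assume that $\delta<\gamma-1$, and we take $I=[2+\delta/8,1+\gamma-\delta/8]$. Choose pairwise disjoint nondegenerate closed intervals
\[
U_1,\dots,U_m,J_1,\dots,J_m\subset\operatorname{int}I
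\]
such that, for each $\tau\in[2,1+\gamma]$, some $U_i\cup J_i$ lies in $[\tau-\delta/2,\tau+\delta/2]$. Choose $\alpha_-,\alpha_+\in\operatorname{int}I$ strictly to the left and strictly to the right of all these intervals.

Let $\Phi\colon I\to\operatorname{int}I$ be continuous, equal on each $U_i$ to the midpoint of $U_i$, and taking both values $\alpha_\pm$ on each $J_i$. Apply Theorem \ref{thm:dyn} with a tolerance $\delta'\le\delta/4$. We take $\delta'$ smaller than half the length of each $U_i$, and smaller than the distance from $\alpha_\pm$ to the intervals. Let $K\in\mathbb K_\gamma$ satisfy $|K-K_0|\le\eps H$.

If $\tau_0\in\operatorname{int}U_i$, then $\tau_j\in U_i$ for all $j$. This condition defines an open subset of $\mathbb U$ which meets both curves of Theorem \ref{thm:dyn}. This proves (i).

For (ii), restrict the functions $\tau_j$ to either curve, and let $(i_j)_{j\ge0}$ be any sequence of indices. We construct nested compact intervals of parameters $\Omega_j$ with $\tau_j(\Omega_j)=J_{i_j}$, starting from $\Omega_0=J_{i_0}$. Given $\Omega_j$, the interval $\tau_{j+1}(\Omega_j)$ contains points within $\delta'$ of $\alpha_-$ and of $\alpha_+$, so it contains $J_{i_{j+1}}$. By continuity, some compact subinterval $\Omega_{j+1}$ is mapped onto $J_{i_{j+1}}$. A parameter in $\bigcap_j\Omega_j$ gives a datum with $\tau_j\in J_{i_j}$ for all $j$.

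Now let $(i_j)$ alternate between an index corresponding to $\tau_-$ and an index corresponding to $\tau_+$, in blocks of lengths $1!,2!,3!,\dots$. The lower and upper limits of $\frac1j\sum_{l<j}\tau_l$ are then within $\delta/2$ of $\tau_-$ and $\tau_+$ respectively. This proves (ii).

Finally, choose $\eps'>0$ with $\eps'K_1\le\frac\eps2H$. The above applies to $K_0+\eps'K_1$ and to a neighbourhood of it in $\mathbb K_\gamma$. Multiplying a kernel by a constant only changes the unit of time, so $K=K_1+K_0/\eps'$ has all the required properties.
\end{proof}

\end{document}
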